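\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Scal}{\mathrm{Scal}}

\begin{document}
\title{\bf A Pointwise Proof of the Energy-Momentum Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a simpler proof of G.~Habib's lower bound for the eigenvalues of the Dirac operator and of the characterization of its limiting case. Bessel's inequality and the Schr\"odinger-Lichnerowicz formula yield one differential inequality for the squared length of an eigenspinor. The estimate is this inequality read at a maximum point, and both directions of the limiting case follow from it as well. No modified connection and no information on the zero set are needed.
\end{abstract}

\section{Introduction}
Let $(M^n,g)$ be a compact Riemannian spin manifold without boundary. The eigenvalues $\lambda$ of its Dirac operator $D$ are constrained by the scalar curvature: for $n\geq2$, Th.~Friedrich \cite{F} obtained the sharp bound $\lambda^2\geq\frac{n}{4(n-1)}\inf_M\Scal$. A refinement, which remains meaningful when $\Scal$ is not positive, is due to O.~Hijazi \cite{Hi}. It involves the {\it energy-momentum tensor} of an eigenspinor $\Psi$,
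\begin{equation}
T^\Psi(X,Y)=\frac12\Re\Big(Y\cdot\nabla_X\Psi+X\cdot\nabla_Y\Psi,\frac{\Psi}{|\Psi|^2}\Big),
\label{eq:T}
\end{equation}
which is defined on the open set $M_\Psi=\{\Psi\neq0\}$. In \cite{H}, G.~Habib added the skew-symmetric tensor
\begin{equation}
Q^\Psi(X,Y)=\frac12\Re\Big(Y\cdot\nabla_X\Psi-X\cdot\nabla_Y\Psi,\frac{\Psi}{|\Psi|^2}\Big)
\label{eq:Q}
\end{equation}
and obtained the result below. He states it for the first eigenvalue, a restriction which plays no role.

\begin{thm}[Habib]\label{thm:main}
Let $(M,g)$ be a compact Riemannian spin manifold without boundary and let $\Psi\not\equiv0$ satisfy $D^2\Psi=\lambda^2\Psi$. Then
\begin{equation}
\lambda^2\geq\inf_{M_\Psi}\Big(\frac{\Scal}{4}+|T^\Psi|^2+|Q^\Psi|^2\Big).
\label{eq:main}
\end{equation}
Equality holds if and only if there is an endomorphism $E$ of $TM$, not necessarily symmetric, such that
\begin{equation}
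\nabla_X\Psi=-E(X)\cdot\Psi\qquad\text{for all }X\in TM.
\label{eq:E}
\end{equation}
\end{thm}

The proof in \cite{H}, which R.~Nakad \cite{N} follows on $\mathrm{Spin}^c$ manifolds, is already short. It deforms the connection over $M_\Psi$ by $T^\Psi+Q^\Psi$, expands the norm of the new derivative, and concludes with the Schr\"odinger-Lichnerowicz formula, integrated over $M$ as written out in \cite{N}. For the set where the tensors are undefined, both papers quote C.~B\"ar's theorem on nodal sets \cite{B}. The limiting case is not written out in \cite{H}. For symmetric $E$ and eigenspinors of $D$, it is treated in \cite[Prop.~5.1]{N}, where the sufficiency of \eqref{eq:E} comes from computing the spinorial curvature of $\Psi$ and contracting it twice.

We argue instead at a point where $|\Psi|$ is largest. The tensors are automatically defined there, so \eqref{eq:main} needs neither an integration nor a theorem on nodal sets. Bessel's inequality takes the place of the deformed connection. The two express the same algebraic fact, but Bessel's inequality applies directly to the definitions, and its equality case is \eqref{eq:E}. Finally, since the argument is pointwise, the sufficiency of \eqref{eq:E} needs no curvature computation.

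The ingredients have precedents. Studying the Laplacian of a squared length is S.~Bochner's method \cite{Bo}. The closest earlier results are two pointwise formulas. E.~C.~Kim and Th.~Friedrich (\cite[Lem.~5.1]{KF}, see also \cite[Lem.~4.2]{FK}) use a modified connection to prove an inequality involving $\Delta|\Psi|^2$ and $T^\Psi$ for eigenspinors of $D$. G.~Habib and R.~Nakad \cite[Thm.~3.1]{HN} obtain an identity involving both tensors for eigenspinors of $D^2$ on surfaces, by expanding $\nabla\Psi$ in a real orthonormal basis built from $\Psi$. We keep only the vectors $e_j\cdot\Psi/|\Psi|$ of that basis, which are orthonormal in every dimension. A direct Cauchy-Schwarz bound for the symmetric tensor also occurs, in an integral argument, in \cite{E}.

Section \ref{sec:estimate} contains the whole proof. Section \ref{sec:tori} gives two examples which clarify the statement.

\section{The estimate}\label{sec:estimate}
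We write $\langle\cdot,\cdot\rangle=\Re(\cdot,\cdot)$ for the real scalar product on spinors. Clifford multiplication by a vector is skew-symmetric and satisfies $\langle X\cdot\Psi,Y\cdot\Psi\rangle=g(X,Y)|\Psi|^2$. The Laplacian on functions is $\Delta=-\mathrm{tr}\,\mathrm{Hess}$. The only theorem of spin geometry that we use is the Schr\"odinger-Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14\Scal$ \cite{L}. If $M$ is disconnected, we discard the components on which $\Psi$ vanishes identically: they do not enter \eqref{eq:main}, and \eqref{eq:E} holds on them with $E=0$.

\bigskip\noindent
{\bf Proof of Theorem \ref{thm:main}.} Put $u=|\Psi|^2$ and $F=\frac14\Scal+|T^\Psi|^2+|Q^\Psi|^2$. By \eqref{eq:T} and \eqref{eq:Q}, the tensors $T^\Psi$ and $Q^\Psi$ are the symmetric and skew-symmetric parts of $(X,Y)\mapsto-\langle\nabla_X\Psi,Y\cdot\Psi\rangle/u$. If $\{e_j\}$ is an orthonormal basis at a point of $M_\Psi$, the spinors $e_j\cdot\Psi/|\Psi|$ are orthonormal, so Bessel's inequality gives
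$$
\big(|T^\Psi|^2+|Q^\Psi|^2\big)\,u=\sum_{i,j=1}^n\Big\langle\nabla_{e_i}\Psi,\frac{e_j\cdot\Psi}{|\Psi|}\Big\rangle^2\leq|\nabla\Psi|^2.
$$
Since $\nabla^*\nabla\Psi=(\lambda^2-\frac14\Scal)\Psi$, we get on $M_\Psi$
\begin{equation}
\tfrac12\Delta u=\langle\nabla^*\nabla\Psi,\Psi\rangle-|\nabla\Psi|^2\leq(\lambda^2-F)\,u.
\label{eq:key}
\end{equation}
Equality holds at a point exactly when every $\nabla_{e_i}\Psi$ lies in the real span of the $e_j\cdot\Psi$. This is Equation \eqref{eq:E} at that point, necessarily with $g(E(X),Y)=(T^\Psi+Q^\Psi)(X,Y)$.

At a maximum point of $u$ we have $u>0$ and $\Delta u\geq0$. Hence $\lambda^2\geq F$ there, which proves \eqref{eq:main}.

If $\lambda^2=\inf F$, then $u\Delta u\leq0$, by \eqref{eq:key} where $u>0$ and trivially where $u=0$. Thus $\int_M|du|^2=\int_Mu\Delta u\leq0$, so $du=0$ and $M_\Psi=M$. Now \eqref{eq:key} reads $0\leq(\lambda^2-F)u\leq0$. It is therefore an equality everywhere, which gives \eqref{eq:E}.

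Conversely, \eqref{eq:E} implies $X(u)=-2\langle E(X)\cdot\Psi,\Psi\rangle=0$ and makes \eqref{eq:key} an equality. Hence $0=(\lambda^2-F)u$, that is, $F\equiv\lambda^2$.
\hfill$\square$

\bigskip\noindent
{\bf Remark.} The proof shows where the bound holds: $\lambda^2\geq F$ at every positive local maximum of $|\Psi|$, whether or not $M$ is compact. It also shows why it pays not to integrate \eqref{eq:key}. For a solution of \eqref{eq:E}, the integrated formula says only that $\lambda^2$ is an average of $F$, whereas the theorem concerns the infimum.

\section{Case of tori}\label{sec:tori}
The following examples are not used in the proof. They show that the solution of \eqref{eq:E} in the limiting case has to be understood as the eigenspinor $\Psi$ itself. In both, $\sigma$ denotes a constant unit spinor on $\R^n$.

\bigskip\noindent
{\bf Example 1.} Give the flat torus $\R^n/2\pi\mathbb{Z}^n$ the spin structure whose spinors are antiperiodic in $x_1$ and periodic in the other variables. By Fourier expansion, the first eigenvalue of $D^2=-\sum_i\partial_i^2$ is $\frac14$. Its eigenspace contains
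$$
\Psi_1=\cos\frac{x_1}{2}\,\sigma-\sin\frac{x_1}{2}\,e_1\cdot\sigma
\qquad\text{and}\qquad
\Psi_2=\sin\frac{x_1}{2}\,\sigma.
$$
The first spinor solves \eqref{eq:E} with $E(X)=\frac12g(X,e_1)e_1$, so it realizes equality in \eqref{eq:main}. For the second, both tensors vanish and the inequality is strict. Equality thus depends on the choice of the first eigenspinor.

Note also that $\Psi_2$ vanishes on a hypersurface. The bound $n-2$ on the dimension of the zero set, proved in \cite{B} for eigenspinors of $D$, therefore does not extend to the eigenspinors of $D^2$ allowed in Theorem \ref{thm:main}.

\bigskip\noindent
{\bf Example 2.} Give the $3$-torus the periodic spin structure and the metric $e^{2f}g_0$, where $g_0$ is flat and $f$ is not constant. By the conformal covariance of $D$ \cite{Ht}, under the usual isometric identification of the spinor bundles, the harmonic spinors are $e^{-f}$ times the constant spinors. Hence the first eigenvalue is $0$, no first eigenspinor has constant length, and \eqref{eq:main} is strict for all of them. Yet \eqref{eq:E} has non-trivial solutions. Indeed, the spinor bundle has real rank $4$, so for any unit spinor field $\Phi$ we have $\nabla_X\Phi\in\Phi^\perp=TM\cdot\Phi$ (see for instance \cite{MS}), and we may take $\Phi=\sigma$.

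\end{document}
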